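# The silver ratio bound for orientation-reversing pseudo-Anosov maps on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a lower bound for stretch factors that does not depend on the singularities of the invariant foliations. For two monodromies $f:S\to S$ and $f'$ in the same fibered cone, the homological Mahler measure of $f'$ is at most $\lambda(f)^{-\chi(S)/2}$. We deduce the sharp bound $\liminf\lambda(f)^g\ge 1+\sqrt2$ for orientation-reversing maps on closed surfaces, with arbitrary singularities, under a condition on their first two nonzero odd Lefschetz numbers. For orientable foliations and large genus, we obtain the exact minimum and the parity dichotomy conjectured by Liechti and Strenner, under any one of three conditions on periodic orbits. The unconditional conjectures remain open.

## 1. Introduction

The least stretch factor of a pseudo-Anosov map on the closed surface $S_g$ is unknown for $g\ge3$, and so is its precise asymptotic behaviour. Write $\mu=\frac{1+\sqrt5}2$ and $\sigma=1+\sqrt2$. For orientation-preserving maps, Hironaka [Hir10] asked whether the $g$-th power of the minimum tends to $\mu^2$.

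For orientation-reversing maps, the expected constant is $\sigma$. Let $\lambda_g$ be the largest root of
$$t^{2g+2}-t^{g+2}-t^g-1,$$
so that $\lambda_g^g\to\sigma$. For odd $g\geq 3$, Liechti and Strenner constructed an orientation-reversing map on $S_g$ with orientable foliations and stretch factor $\lambda_g$. They showed by computer that it is minimal among such maps for $g\le11$. They conjectured that it is always minimal, and that the minimum in even genus $g$ exceeds the one in genus $g-1$ [LS20, Conjectures 1.5, 1.6 and 1.8]. For recent work in small genus, see [DLLP26].

Sharp bounds for infinitely many surfaces are known in the fully-punctured case with at least two puncture orbits. Hironaka and Tsang [HT22] proved $\lambda^{-\chi}\ge\mu^4$ for orientation-preserving maps. Lanneau, Liechti and Tsang [LLT24] proved $\lambda^{-\chi}\ge\sigma^2$ for orientation-reversing maps with $-\chi\ge4$. These bounds lose their sharpness on closed surfaces, because puncturing all singularities can triple $-\chi$.

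Our first result avoids this loss. Let $L$ denote the Lefschetz number.

**Theorem 1.1.** *Let $f_i$ be orientation-reversing pseudo-Anosov maps on $S_{g_i}$, with $g_i\to\infty$ and with arbitrary singularities. Let $m_i<n_i$ be the two smallest odd positive integers $n$ with $L(f_i^n)\neq0$. If these exist and $n_i-m_i=o(g_i)$, then*
$$\liminf_{i\to\infty}\lambda(f_i)^{g_i}\ge\sigma .$$

The maps of Liechti and Strenner have $(m,n)=(g,g+2)$, so the constant is sharp. For orientable foliations we can say more. Call a closed orbit of the suspension flow **odd** if it reverses the orientation of the mapping torus.

**Theorem 1.2.** *There are $\epsilon>0$ and $g_0$ with the following property. Let $f$ be an orientation-reversing pseudo-Anosov map on $S_g$ with orientable foliations, where $g\ge g_0$. Suppose that at least one of the following holds.*

- *(a) The periods of the two shortest periodic orbits of odd period differ by at most $\epsilon g$.*
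- *(b) Every regular periodic point and every prong has period greater than $0.7g$, and no singularity has period in $(\epsilon g,\,0.7g]$.*
- *(c) After puncturing an invariant set of at most $\epsilon g$ singularities, $f$ is flow equivalent to a map for which the least period of an odd orbit is attained twice.*

*If $g$ is odd, then $\lambda(f)\ge\lambda_g$. If $g$ is even, then $\lambda(f)^g\ge\sigma+\epsilon$; in particular $\lambda(f)>\lambda_{g-1}$.*

The maps of Liechti and Strenner satisfy (a). So in large genus their conjectures hold among the maps satisfying (a), (b) or (c). We have not been able to remove these hypotheses. Section 6 describes the case that is left.

Both theorems come from an unconditional inequality. Let $\mathrm M(f')$ be the Mahler measure of the characteristic polynomial of $f'$ on first homology.

**Theorem 1.3.** *Let $f:S\to S$ be a pseudo-Anosov map on an orientable finite-type surface whose mapping torus has $b_1\ge2$. If $f$ reverses orientation, assume that its puncture orbits have even length. Then every map $f'$ flow equivalent to $f$ satisfies*
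$$\lambda(f)^{-\chi(S)}\ge \mathrm M(f')^2 .$$

For example, one monodromy with $\mathrm M(f')\ge\mu^2$ forces $\lambda^{-\chi}\ge\mu^4$ on its entire fibered cone, whatever the singularities are.

**Outline of the proofs.** We use the multivariable Alexander polynomial $\Delta$ in place of a train track. Its degree is $-\chi(S)$, however many interior singularities there are. We average $\log|\Delta|$ over the circle belonging to $f'$ and apply the three lines theorem in the direction belonging to $f$. This gives Theorem 1.3.

We then choose $f'$ so that two odd terms of $\Delta$ have the same least degree. The method of Smyth [Smy71], in the form used by Borwein, Hare and Mossinghoff [BHM04], bounds the Mahler measure below by $\sigma$. For Theorem 1.2 we also analyze the case of equality. The passage from a sequence of maps to one 3-manifold uses the finiteness theorem of Farb, Leininger and Margalit [FLM11], and is the Dehn filling strategy of [KKT13] and [Tsa23].

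**Organization.** Section 2 contains background. In Section 3 we prove Theorem 1.3 and derive the silver ratio bound. Section 4 treats the extremal case. In Section 5 we prove Theorems 1.1 and 1.2. Section 6 discusses open questions.

## 2. Background

### 2.1. Fibered cones

Call a pseudo-Anosov map $f:S\to S$ **admissible** if it satisfies the hypotheses of Theorem 1.3. Let $M$ be its mapping torus, let $H=H_1(M;\mathbb Z)/\text{torsion}$, and let $\alpha_f\in H^1(M;\mathbb Z)$ be the class of the fibration. The orientation character $w:H\to\{\pm1\}$ is trivial if $f$ preserves orientation, and equals $(-1)^{\alpha_f}$ otherwise. A class $\xi\in H$ is **odd** if $w(\xi)=-1$, and **even** otherwise.

We use the following results of Thurston and Fried [Thu86, Fri82a, Fri82b]; see also [McM00]. For nonorientable $M$ they follow by passing to the orientation cover.

- There is an open convex cone $\mathcal C\subset H^1(M;\mathbb R)$, the **fibered cone**, whose primitive integral points are the cross-sections of the suspension flow. Their return maps are the maps **flow equivalent** to $f$.
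- The manifold $M$ has finitely many fibered cones, and each determines its flow.
- Every $\beta\in\mathcal C$ is positive on closed orbits. The number of closed orbits with $\beta\le x$ has exponential growth rate $h(\beta)>0$.
- The function $h$ is continuous and homogeneous of degree $-1$. It equals $\log\lambda$ at primitive integral classes, and it tends to infinity at the boundary of the fibered face.

### 2.2. The Alexander polynomial

Replace the punctures by boundary circles. The Lefschetz zeta function of the flow is
$$\Delta(t)=\exp\sum_{\gamma}\sum_{k\ge1}\frac{\operatorname{ind}(\gamma^k)}{k}\,t^{k[\gamma]},$$
where $\gamma$ runs over the primitive closed orbits. We evaluate $\Delta$ at characters of $H$. If $\zeta$ is a unitary character, then $\zeta\tau^\beta e^{-s\alpha}$ denotes the character
$$\xi\mapsto\zeta^\xi\,\tau^{\beta(\xi)}e^{-s\alpha(\xi)}.$$
Write $\Delta=\Delta_{\rm even}+\Delta_{\rm odd}$ according to the parity of the exponents, and put $\Delta^w=\Delta_{\rm even}-\Delta_{\rm odd}$.

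Suppose $f$ has puncture orbits of lengths $p_j$. Let $P(\tau)=\det(1-\tau f_*)$ on the first homology of the closed surface obtained by filling in the punctures. The Lefschetz formula gives
$$\Delta(\tau^{\alpha_f})=\frac{P(\tau)\prod_j(1-\tau^{p_j})}{(1-\tau)(1\mp\tau)},\tag{2.1}$$
with the lower sign when $f$ reverses orientation. For any cross-section $\beta$ with return map $f'$, the same formula shows that $\Delta(\tau^\beta)$ has Mahler measure $\mathrm M(f')$.

**Proposition 2.1.** *Let $f$ be admissible.*

1. *We have $\Delta\in\mathbb Z[H]$. Its constant term is $1$, and every $\beta\in\mathcal C$ is positive on its other exponents.*
2. *There are an even class $e\in H$ and a sign $\eta$ such that $t^e\Delta(t^{-1})=\eta\,\Delta^w(t)$. Moreover $\alpha_f(e)=-\chi(S)$.*
3. *For $\alpha\in\mathcal C$ and unitary $\zeta$, the series for $\log\Delta(\zeta e^{-s\alpha})$ converges absolutely when $\operatorname{Re}s>h(\alpha)$.*

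*Proof.* The image of $\pi_1(S)$ in $H$ is $H'=\ker\alpha_f$, which is infinite. So the homology of $S$ with coefficients in the fraction field of $\mathbb Z[H']$ is concentrated in degree one, where it has dimension $-\chi(S)$.

By the twisted Lefschetz formula [Fri83], $\Delta$ is therefore a polynomial of degree $-\chi(S)$ in the remaining variable. Computing the same formula on cellular chains shows that its coefficients lie in $\mathbb Z[H']$. The rest of (1) follows from the definition of $\Delta$.

Choose a primitive $\beta\in\mathcal C$ with $\beta\equiv\alpha_f\pmod 2$ that separates the distinct sums of two exponents of $\Delta$. Its return map is admissible and acts on the orientation as $f$ does, so (2.1) applies to it. The polynomial $P$ belongs to a symplectic or antisymplectic matrix, and the $p_j$ are even in the second case. Hence $\Delta(\tau^\beta)$ is reciprocal or skew-reciprocal, respectively.

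By the choice of $\beta$, this symmetry lifts to the identity in (2). Comparing the coefficients of $1$ and $t^e$ gives $w(e)=1$. Comparing degrees gives $\alpha_f(e)=-\chi(S)$.

Finally, (3) holds because the indices are bounded. ∎

### 2.3. Orientable foliations

Suppose $f$ reverses orientation and has orientable foliations. Then it preserves the orientation of exactly one foliation. Replacing $f$ by $f^{-1}$, we always assume that this is the unstable one.

Every regular periodic point now has index $-1$. A singular fixed point has index one minus the number of fixed unstable prongs. Therefore
$$\Delta=\prod_{\gamma\ \rm regular}(1-t^{[\gamma]})\prod_{c}(1-t^{[c]})\prod_{\gamma\ \rm singular}(1-t^{[\gamma]})^{-1},\tag{2.2}$$
where $c$ runs over the cycles of unstable prongs at singularities and punctures.

The return map at an odd singular orbit is a reflection that reverses the stable orientation. It fixes exactly two unstable prongs and permutes the others in pairs. So every odd orbit, singular or not, contributes exactly one odd factor to (2.2). Hence
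$$\frac{\Delta^w}{\Delta}=\prod_{\gamma\ \rm odd}\frac{1+t^{[\gamma]}}{1-t^{[\gamma]}},\qquad\text{or equivalently}\qquad -\frac{\Delta_{\rm odd}}{\Delta_{\rm even}}=\tanh\sum_{\gamma\ \rm odd}\operatorname{artanh}t^{[\gamma]}.\tag{2.3}$$

**Proposition 2.2.** *Let $f$ be admissible and orientation-reversing, with orientable foliations. Then $\Delta_{\rm odd}\ne0$. If $\alpha\in\mathcal C$ and $h(\alpha)=1$, then $\zeta=1$ is the only unitary character with $\Delta(\zeta e^{-\alpha})=0$. The zero of $\Delta(e^{-s\alpha})$ at $s=1$ is simple.*

*Proof.* A Markov partition gives a strongly connected directed graph whose edges carry monomials. Let $A(t)$ be its weighted adjacency matrix. Its cycles code the closed orbits bijectively, with finitely many exceptions. By (2.2), $\det(1-A(t))$ agrees with $\Delta$ up to finitely many factors $(1-t^\xi)^{\pm1}$ with $\alpha(\xi)>0$.

The cycles generate $H$. Otherwise the graph would lift to a disconnected graph in some connected finite cover of $M$, contradicting the transitivity of the lifted flow. In particular there is an odd orbit, so $\Delta_{\rm odd}\ne0$ by (2.3).

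The matrix $A(e^{-\alpha})$ is irreducible with spectral radius $1$. The Perron–Frobenius theorem gives the simple zero. By Wielandt's theorem, $A(\zeta e^{-\alpha})$ has eigenvalue $1$ only if $\zeta$ is trivial on all cycles. ∎

### 2.4. Sequences of maps on closed surfaces

**Lemma 2.3.** *Let $f_i$ be orientation-reversing pseudo-Anosov maps on $S_{g_i}$, with $g_i\to\infty$ and with $\lambda(f_i)^{g_i}$ bounded. After passing to a subsequence, there are invariant sets $Q_i$ of singularities with the following properties.*

1. *We have $|Q_i|=o(g_i)$. All other singularities have period at least $cg_i$, for some $c>0$.*
2. *The restrictions of $f_i$ to $S_{g_i}\setminus Q_i$ are admissible and flow equivalent to one another.*
3. *Their classes $\alpha_i$ satisfy $\log\lambda(f_i)\cdot\alpha_i\to\alpha\in\mathcal C$, where $h(\alpha)=1$ and $\alpha(e)=\lim 2g_i\log\lambda(f_i)$.*

*Proof.* Puncture all singularities; there are at most $4g_i-4$ of them. By [FLM11, Theorem 1.1], the mapping tori of the punctured maps $f_i^2$ fall into finitely many homeomorphism types. By Mostow rigidity, so do those of the punctured $f_i$, which they double cover.

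Pass to a subsequence lying in one fibered cone of one manifold. The normalized entropies are bounded. So the classes $\log\lambda(f_i)\cdot\alpha_i$ subconverge to a point $\alpha$ of the open cone with $h(\alpha)=1$.

On a cusp, $\alpha_i$ restricts to $p_i$ times a primitive class, where $p_i$ is the period of the corresponding singularities. The restriction has norm comparable to $g_i$, because $\alpha$ is positive on the prong cycles. After passing to a subsequence, the primitive class is constant or tends to infinity.

If it is constant, then $p_i$ is comparable to $g_i$. All fibers meet the cusp in the same slope, and we fill the cusp along that slope.

If it tends to infinity, then $p_i=o(g_i)$, and we put these singularities into $Q_i$. Such a cusp has $b_1=2$, so it is a torus and $p_i$ is even.

The partly filled manifold has infinitely many fibrations, so its first Betti number is at least two. Finally $\alpha_i(e)=2g_i-2+|Q_i|$, which gives (3). ∎

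## 3. Mahler measures on a fibered cone

Write $m(p)=\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\theta})|\,d\theta$ for the logarithmic Mahler measure.

**Proposition 3.1.** *Let $f$ be admissible. Let $\alpha\in\mathcal C$ satisfy $h(\alpha)=1$, and put $D=\alpha(e)$. For every integral $\beta\in\mathcal C$ and every unitary character $\zeta$,*
$$m\big(\Delta(\zeta\tau^\beta)\big)\le D/2 .$$
*Suppose that equality holds, and for $|\tau|=1$ put $F_\tau(s)=\Delta(\zeta\tau^\beta e^{-s\alpha})$. Then all zeros of every $F_\tau$ lie on the lines $\operatorname{Re}s=\pm1$. For a set of $\tau$ of positive measure, $F_\tau$ has a zero on $\operatorname{Re}s=1$.*

*Proof.* Let $N(s)$ be the average of $\log|F_\tau(s)|$ over $|\tau|=1$. This function is subharmonic on $\mathbb C$ and bounded above on vertical strips. Its Riesz measure is the average of the zero counting measures of the $F_\tau$.

For $\operatorname{Re}s>1$, the series for $\log\Delta$ converges absolutely. Each of its terms has positive degree in $\tau$, so $N(s)=0$. By Proposition 2.1(2), it follows that $N(s)=-D\operatorname{Re}s$ for $\operatorname{Re}s<-1$. In both half-planes $F_\tau$ has no zeros.

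Apply the three lines theorem on $|\operatorname{Re}s|\le R$ and let $R$ decrease to $1$. We obtain
$$N(s)\le\tfrac D2(1-\operatorname{Re}s)\qquad\text{for }|\operatorname{Re}s|<1 .$$
At $s=0$ this is the asserted inequality.

If equality holds at $s=0$, then by the maximum principle it holds on the whole strip. So $N$ is harmonic there, and almost every $F_\tau$ has no zeros in the strip. By Hurwitz's theorem, the same is true of every $F_\tau$.

Finally, the slope of $N$ jumps from $-D/2$ to $0$ across $\operatorname{Re}s=1$. So this line carries positive Riesz measure. ∎

*Proof of Theorem 1.3.* Take $\alpha=\log\lambda(f)\cdot\alpha_f$ and $\zeta=1$, and let $\beta$ be the class of $f'$. ∎

The next lemma is the argument of [Smy71] and [BHM04]. We need it for complex coefficients.

**Lemma 3.2.** *Let $p,q\in\mathbb C[\tau]$ satisfy $p(0)=q(0)=1$, and $|p|=|q|$ on the unit circle. If $q-p=2c\tau^k+O(\tau^{k+1})$, then $2\sinh m(p)\ge|c|$.*

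*Proof.* Let $\theta_2$ be the Blaschke product formed from the zeros of $p$ in the open unit disc. By Jensen's formula, $\rho=|\theta_2(0)|$ equals $e^{-m(p)}$.

The function $\theta_1=\theta_2\,q/p$ is holomorphic on the closed disc, has modulus one on the circle, and satisfies $\theta_1(0)=\theta_2(0)$. By Wiener's inequality, the $k$-th Taylor coefficient of each $\theta_j$ has modulus at most $1-\rho^2$.

These two coefficients differ by $2c\,\theta_2(0)$. Hence $2|c|\rho\le2(1-\rho^2)$. ∎

**Definition 3.3.** An admissible orientation-reversing map is **balanced** if, for some integral $\beta\in\mathcal C$ and some unitary $\zeta$, the lowest nonzero coefficient of $\Delta_{\rm odd}(\zeta\tau^\beta)\in\mathbb C[\tau]$ has modulus at least $2$.

This is a property of the flow. The following is an analogue of the inequality of [LLT24] in which interior singularities are allowed.

**Theorem 3.4.** *If $f:S\to S$ is balanced, then $\lambda(f)^{-\chi(S)}\ge\sigma^2$.*

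*Proof.* Put $p=\Delta(\zeta\tau^\beta)$ and $q=\Delta^w(\zeta\tau^\beta)$. Since $\Delta$ has real coefficients, Proposition 2.1(2) gives $|p|=|q|$ on the unit circle. Also $q-p=-2\Delta_{\rm odd}(\zeta\tau^\beta)$.

Lemma 3.2 gives $m(p)\ge\operatorname{arsinh}1=\log\sigma$. Now apply Proposition 3.1. ∎

We use two observations to check that a map is balanced.

**Remark 3.5.** A Laurent polynomial $c$ with integer coefficients and at least two terms has modulus at least $2$ somewhere on the unit torus [Vis45]. To see this, restrict $c$ to a circle that separates its exponents. Up to a monomial it becomes $\sum_{j=0}^na_jz^j$, with $n\geq 1$ and $a_0a_n\ne0$. The average of $|c|^2$ over a suitable coset of the $n$-th roots of unity is $\sum a_j^2+2|a_0a_n|\ge4$.

**Remark 3.6.** Suppose the foliations are orientable. By (2.3), the terms of $-\Delta_{\rm odd}$ of least $\beta$-degree sum to $\sum t^{[\gamma]}$, taken over the odd orbits of least $\beta$-length. So $f$ is balanced if and only if two distinct odd orbits have least $\beta$-length for some $\beta\in\mathcal C$. Here $\beta$ may be a real class, because the same terms are minimal for a suitable nearby rational class.

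## 4. Analysis of the extremal case

Throughout this section, $f$ is admissible and orientation-reversing, with orientable foliations. We fix $\alpha\in\mathcal C$ with
$$h(\alpha)=1\qquad\text{and}\qquad D=\alpha(e)\le2\log\sigma .$$

### 4.1. Rigidity

**Proposition 4.1.** *If $f$ is balanced, then $H$ has a basis $x,y$ of odd classes such that*
$$\Delta=1-t^x-t^y-t^{x+y}.$$

*Proof.* By Remark 3.6, choose a primitive $\beta\in\mathcal C$ with at least two odd orbits of least $\beta$-length. Let $c=\sum t^{[\gamma]}$ be the sum over these orbits. For unitary $\zeta$ with $|c(\zeta)|\ge2$, Lemma 3.2 and Proposition 3.1 give
$$\log\sigma\le\operatorname{arsinh}\tfrac{|c(\zeta)|}2\le m\big(\Delta(\zeta\tau^\beta)\big)\le\tfrac D2\le\log\sigma .$$
Taking $\zeta=1$ shows that $c=t^x+t^y$, where possibly $x=y$. Moreover, equality holds in Proposition 3.1 for every $\zeta$ with $\zeta^{x-y}=1$.

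Fix such a $\zeta$. For uncountably many $\tau$, the function $F_\tau$ has a zero $1+i\theta$. By Proposition 2.2, this forces $\zeta\tau^\beta=e^{i\theta\alpha}$. If $\alpha$ and $\beta$ were linearly independent, this equation would have only countably many solutions $(\tau,\theta)$. Hence $\alpha=h(\beta)\beta$, and $\zeta$ lies on the circle $\{\tau^\beta:|\tau|=1\}$.

Thus every unitary character that is trivial on $x-y$ is trivial on $\ker\beta$. Since $H$ has rank at least two, it follows that $H$ has rank exactly two and that $x-y\ne0$ generates $\ker\beta$.

Now take $\zeta=1$. All zeros of $\Delta(\tau^\beta)$ have modulus $e^{\pm h(\beta)}$. By Proposition 2.2, exactly one of them lies on the inner circle, counted with multiplicity. Their product has modulus one, so there are two zeros in all, and $\beta(e)=2$.

The only term of $\beta$-degree $2$ is the even term $\eta t^e$. Hence $\beta(x)=\beta(y)=1$, and $x,y$ is a basis of $H$. Every class of $\beta$-degree $1$ lies in $x+\mathbb Z(x-y)$ and is therefore odd. So
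$$\Delta=1-t^x-t^y+\eta t^e .$$
The symmetry of $\Delta$ gives $\eta=-1$ and $e=x+y$. ∎

### 4.2. The possible fibers

**Proposition 4.2.** *Suppose $\Delta$ is as in Proposition 4.1, and $S$ has genus $g\ge3$. Then $g$ is odd and $\lambda(f)\ge\lambda_g$.*

*Proof.* The integers $a=\alpha_f(x)$ and $b=\alpha_f(y)$ are positive, odd and coprime. By (2.1),
$$P(\tau)\prod_j(1-\tau^{p_j})=(1-\tau^2)\,Q(\tau),\qquad Q=1-\tau^a-\tau^b-\tau^{a+b}.\tag{4.1}$$
An antisymplectic matrix of size $2n$ has determinant $(-1)^n$. So the leading coefficient of $P$ is $(-1)^g$.

*The surface $S$ is not closed.* If it were, the leading coefficients in (4.1) would show that $g$ is even.

Let $\nu$ be the character with $\nu(x)=1$ and $\nu(y)=-1$. It is nontrivial on $\pi_1(S)$, since $\nu(bx-ay)=-1$. So $H_1(S;\mathbb R_\nu)$ is a symplectic space of dimension $2g-2$, on which $f$ acts antisymplectically. By the twisted Lefschetz formula, the determinant of this action is the leading coefficient of
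$$\Delta(\nu\tau^{\alpha_f})=1-\tau^a+\tau^b+\tau^{a+b}.$$
Hence $(-1)^{g-1}=1$, which is a contradiction.

*There is one puncture orbit, of length $p\le4$.* Since $Q(1)\ne0$, the order of vanishing of (4.1) at $1$ shows that there is exactly one puncture orbit. The leading coefficients then show that $g$ is odd.

The equation $Q=0$ reads $\tau^b=(1-\tau^a)/(1+\tau^a)$. On the unit circle it forces $\tau^a=\pm i$ and $\tau^b=\mp i$. As $a$ and $b$ are coprime, it follows that $\tau^4=1$. So by (4.1) every $p$-th root of unity is a fourth root of unity, and $p\le4$.

*The bound.* We have $a+b=2g-2+p\le2g+2$. Since $a$ and $b$ are odd, coprime and not both $1$, we also have $|a-b|\ge2$. With $u=\log\lambda(f)$, the equation $Q(e^{-u})=0$ becomes
$$\sinh\tfrac{(a+b)u}2=\cosh\tfrac{(a-b)u}2 .$$
Therefore $\sinh((g+1)u)\ge\cosh u$. The quotient $\sinh((g+1)u)/\cosh u$ increases with $u$ and equals $1$ at $u=\log\lambda_g$. ∎

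### 4.3. Flows without short orbits

**Proposition 4.3.** *Suppose that all closed orbits and prong cycles have $\alpha$-length at least $0.35D$, and that the singular orbits have total $\alpha$-length at most $D$. Then $f$ is balanced.*

*Proof.* Write (2.2) as $\Delta=\prod_\xi(1-t^\xi)^{n_\xi}$. For odd $\xi$, the exponent $n_\xi\ge0$ counts the closed orbits in the class $\xi$. Negative exponents come only from singular orbits. As there are at most two singular orbits, the negative exponents sum to at least $-2$.

Call $\xi$ *middle* if $0.35D\le\alpha(\xi)\le0.65D$. A product of two nonconstant terms has length at least $0.7D$. Together with the symmetry of $\Delta$, this gives
$$\Delta=1-\sum_{\xi\ \rm middle}n_\xi t^\xi+\eta t^e,\qquad n_{e-\xi}=\eta\,w(\xi)\,n_\xi .$$
Some odd middle class has $n_\xi>0$, so $\eta=-1$.

Put $d_\xi=D/2-\alpha(\xi)$. The equation $\Delta(e^{-\alpha})=0$ reads
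$$2\sinh\tfrac D2=\sum_{\xi\ \rm odd}n_\xi\cosh d_\xi+\sum_{\xi\ \rm even}n_\xi\sinh d_\xi ,\tag{4.2}$$
where both sums are over middle classes.

Order the classes by a generic small perturbation of $\alpha$. Let $x$ be the first odd class with $n_x\ne0$; then $\alpha(x)\le D/2$. By (2.3), the series $T=-\Delta_{\rm odd}/\Delta_{\rm even}$ has nonnegative coefficients in lengths less than $3\alpha(x)$.

We claim that the second sum in (4.2) is nonnegative. If it has a nonzero exponent, let $u$ be the first even class with $n_u\ne0$. Then $\alpha(u)\le D/2$, so
$$0.7D\le\alpha(x+u)\le D<3\alpha(x).$$
By the minimality of $x$ and $u$, the coefficient of $t^{x+u}$ in $T$ is $n_xn_u$. Hence $n_u>0$.

The even middle part $\sum n_\xi t^\xi$ is a sum of at most two binomials $t^v-t^{e-v}$, because the negative exponents sum to at least $-2$. One of them has $v=u$ and contributes $2\sinh d_u\ge0$. If there is a second one, then $\alpha(e-v)\ge\alpha(u)$, so it contributes at least $-2\sinh d_u$. This proves the claim.

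Since $2\sinh(D/2)\le2$, we conclude that
$$\sum_{\xi\ \rm odd}n_\xi\cosh d_\xi\le2 .$$
If the odd middle exponents sum to at least $2$, then two odd orbits have the least length $D/2$. In that case $f$ is balanced by Remark 3.6.

Otherwise $\Delta_{\rm odd}=-t^x$ and $e=2x$. Then $T=t^x/\Delta_{\rm even}$ has nonnegative coefficients in lengths less than $1.5D$. For an even middle class $\xi$, the coefficient of $t^{x+\xi}$ in $T$ is $n_\xi$. So all these exponents are nonnegative. Since $n_{e-\xi}=-n_\xi$, they all vanish.

Thus $\Delta=1-t^x-t^{2x}$. As $H$ has rank at least two, there is a unitary character $\zeta\ne1$ with $\zeta^x=1$. It satisfies $\Delta(\zeta e^{-\alpha})=0$, contradicting Proposition 2.2. ∎

## 5. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Pass to a subsequence realizing the lower limit, which we may assume is finite, and apply Lemma 2.3. The orbits in $Q_i$ have even length, so removing them does not change the odd Lefschetz numbers.

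Let $O_i=\Delta_{\rm odd}(\tau^{\alpha_i})$. By Proposition 2.1(1) and Lemma 2.3(3), we have $\Delta(\tau^{\alpha_i})=1+O(\tau^{c'g_i})$ for some $c'>0$. Therefore
$$O_i=\sum_{n\ \rm odd}\frac{L(f_i^n)}n\,\tau^n+O(\tau^{m_i+c'g_i}).$$
So for large $i$, the two lowest exponents of $O_i$ are $m_i$ and $n_i$.

After passing to a subsequence, the set of pairs of exponents of $\Delta_{\rm odd}$ on which $\alpha_i$ agrees does not depend on $i$. Let $V\subset H^1(M;\mathbb R)$ be the rational subspace of classes that agree on all these pairs. It contains every $\alpha_i$, and hence $\alpha$.

Restrict $\Delta_{\rm odd}$ to the subtorus $\exp(iV)$. The terms of the restriction correspond bijectively to those of each $O_i$. Since $n_i-m_i=o(g_i)$, at least two of them have least $\alpha$-degree.

Choose an integral $\beta\in V\cap\mathcal C$ for which the same terms have least degree. Remark 3.5, applied on $\exp(iV)$, shows that the punctured maps are balanced. By Theorem 3.4,
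$$\lambda(f_i)^{2g_i-2+|Q_i|}\ge\sigma^2 .$$
Since $|Q_i|=o(g_i)$, the theorem follows. ∎

*Proof of Theorem 1.2.* Suppose the theorem is false. Then there are counterexamples $f_i$ with $g_i\to\infty$ and parameters $\epsilon_i\to0$. They satisfy $\limsup\lambda(f_i)^{g_i}\le\sigma$.

Pass to a subsequence on which the same hypothesis holds, and apply Lemma 2.3. The limit class has $h(\alpha)=1$ and $D=\alpha(e)\le2\log\sigma$. We show that the punctured maps are balanced.

*Case (a).* The flow has an odd orbit, and only finitely many closed orbits of bounded $\alpha$-length. So along a subsequence, the two shortest odd orbits of $f_i$ are two fixed orbits of the flow. Their $\alpha$-lengths are equal and minimal, and Remark 3.6 applies.

*Case (b).* For large $i$, the singularities outside $Q_i$ have period greater than $\epsilon_ig_i$, and hence greater than $0.7g_i$. So all closed orbits and prong cycles have $\alpha$-length at least $0.35D$.

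An orientable foliation on $S_{g_i}$ has at most $2g_i-2$ singularities. So the singular orbits have total $\alpha$-length at most $D$, and Proposition 4.3 applies.

*Case (c).* For large $i$, the punctured set is contained in $Q_i$, by Lemma 2.3(1). Restrict the given cross-section to the complement of the orbits of $Q_i$. No odd orbit is removed, so Remark 3.6 applies.

In each case, Propositions 4.1 and 4.2 show that $g_i$ is odd and $\lambda(f_i)\ge\lambda_{g_i}$ for large $i$. So $f_i$ is not a counterexample, which is a contradiction.

The last assertion of the theorem follows, after increasing $g_0$, from $\lambda_{g-1}^{\,g}\to\sigma$. ∎

## 6. Discussion and further questions

Our results stop short of the conjectures of [LS20]. The proofs show what an infinite sequence of counterexamples would have to look like. Along a subsequence, the maps would be cross-sections of a single flow as in Lemma 2.3, with two properties.

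- One odd orbit is strictly shorter than all other odd orbits, with respect to every class in the fibered cone.
- Some closed orbit or prong cycle has $\alpha$-length less than $0.35D$.

**Question 6.1.** Is there such a flow with orientable foliations and $D\le2\log\sigma$?

A negative answer would remove the hypotheses from Theorem 1.2. It cannot follow from the symmetry and zero-free region of $\Delta$ alone. For odd variables $X$ and $Y$, the polynomial
$$1-X-X^2-X(Y-Y^{-1})$$
has the symmetry of Proposition 2.1(2). For $|Y|=1$, its zeros in $X$ satisfy $|X|>1/2.09$. This corresponds to a normalized stretch factor less than $4.4$, well below $\sigma^2$. The polynomial violates the conclusion of Proposition 2.2, so an answer has to use more of the positivity in (2.2).

For non-orientable foliations there is a further difficulty. Odd orbits of opposite index can cancel in $\Delta$, and we do not know whether $\Delta_{\rm odd}$ can vanish for maps of small normalized stretch factor.

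**Question 6.2.** Does Theorem 1.1 hold without any assumption on Lefschetz numbers?

## References

[BHM04] P. Borwein, K. G. Hare and M. J. Mossinghoff. The Mahler measure of polynomials with odd coefficients. *Bull. London Math. Soc.* 36 (2004).

[DLLP26] P. Dehornoy, E. Lanneau, L. Liechti and Q. Perroud. The orientation-reversing minimal stretch factor problem in small genus. arXiv:2610.19828.

[FLM11] B. Farb, C. J. Leininger and D. Margalit. Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds. *Adv. Math.* 228 (2011).

[Fri82a] D. Fried. The geometry of cross sections to flows. *Topology* 21 (1982).

[Fri82b] D. Fried. Flow equivalence, hyperbolic systems and a new zeta function for flows. *Comment. Math. Helv.* 57 (1982).

[Fri83] D. Fried. Homological identities for closed orbits. *Invent. Math.* 71 (1983).

[Hir10] E. Hironaka. Small dilatation mapping classes coming from the simplest hyperbolic braid. *Algebr. Geom. Topol.* 10 (2010).

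[HT22] E. Hironaka and C. C. Tsang. Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor. arXiv:2210.13418.

[KKT13] E. Kin, S. Kojima and M. Takasawa. Minimal dilatations of pseudo-Anosovs generated by the magic 3-manifold and their asymptotic behavior. *Algebr. Geom. Topol.* 13 (2013).

[LLT24] E. Lanneau, L. Liechti and C. C. Tsang. Minimal stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps. arXiv:2402.15369.

[LS20] L. Liechti and B. Strenner. Minimal pseudo-Anosov stretch factors on nonoriented surfaces. *Algebr. Geom. Topol.* 20 (2020).

[McM00] C. T. McMullen. Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations. *Ann. Sci. École Norm. Sup.* 33 (2000).

[Smy71] C. J. Smyth. On the product of the conjugates outside the unit circle of an algebraic integer. *Bull. London Math. Soc.* 3 (1971).

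[Thu86] W. P. Thurston. A norm for the homology of 3-manifolds. *Mem. Amer. Math. Soc.* 59 (1986).

[Tsa23] C. C. Tsang. On the set of normalized dilatations of fully-punctured pseudo-Anosov maps. arXiv:2306.10245.

[Vis45] C. Visser. A simple proof of certain inequalities concerning polynomials. *Nederl. Akad. Wetensch. Proc.* 48 (1945).
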